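# Exact Arrest of Doublon Transport in the Extended Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Nearest-neighbor pair hopping can cancel the leading virtual motion of doublons in the Bose-Hubbard model, which was recently estimated to extend their storage time to $\tau\propto U^3/J^4$. We show that the arrest can be made exact. For one doublon in any dimension, a unique, exponentially decaying pair-hopping profile makes the bound-state band flat, and the best storage time at range $R$ scales as $U^{2R+1}/J^{2R+2}$. At finite density, with at most two bosons per site, a control acting only on pairs preserves dressed doublon patterns for a time exponential in $U/J$, uniformly in system size. Finally, we construct an explicit translation-invariant control of strength $O(J^2/U)$, acting on at most four sites, that turns all $2^{|\Lambda|}$ dressed doublon patterns on a lattice $\Lambda$ into exact eigenstates, degenerate at fixed particle number. This holds in every dimension and without truncating the bosons, so the storage time is infinite at every density.

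## I. Introduction

Two bosons on one site of a strongly interacting lattice form a stable bound pair, the doublon [1]. Its position is much less stable than its binding. In the Bose-Hubbard (BH) model with hopping $J$ and interaction $U$, a doublon tunnels with amplitude $J_{\rm eff}=2J^2/U$ [1,2], so information stored in doublon positions degrades on the scale $U/J^2$. The slow relaxation of doublon density waves (DWs) is now studied both experimentally and numerically [3,4].

Bao, Xu, and Fan [5] proposed to cancel this motion, without disorder, by a nearest-neighbor (NN) pair hopping $J_p$. A third-order Schrieffer-Wolff transformation (SWT) led them to

$$
J_p^{\rm BXF}=\frac{2J^2U}{2zJ^2-U^2},\tag{1}
$$

where $z$ is the coordination number. They found numerically a long-lived DW plateau and estimated its lifetime as $\tau\propto U^3/J^4$. They also suggested that higher orders and longer-range terms could improve the suppression.

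Several related results are known. The lattice two-body problem is solvable [6,7], and Stepanenko and Gorlach showed that pair hopping on alternate bonds flattens doublon bands by splitting a chain into dimers [8]. Flat bands of bound pairs can also come from lattice geometry [9]. Exactly localized many-body states exist when all single-particle bands are flat [10], and the three-body constrained BH model has a tower of exact scars [11]. Rigorous prethermalization theory gives exponentially long lifetimes to the doublon *number* and to gapped subspaces [12–14], but it does not stop motion within those subspaces.

In this work, we keep the ordinary dispersive single-particle hopping and remove the motion of doublons, using controls of the same strength $O(J^2/U)$ as in Ref. [5]. We first determine the best performance of pair hopping at each range for one doublon (Theorems 1 and 2). This shows that NN pair hopping cannot improve on the scaling $U^3/J^4$. We then pass this limit at finite density, obtaining an exponentially long lifetime with pair terms alone (Theorem 3) and an infinite lifetime with a four-site control (Theorem 4). All results are analytical, and the proofs are given in the appendices.

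## II. Model and Method

### A. The Extended Model with Pair Hopping of Arbitrary Range

We set $\hbar=1$ and $u=|U/J|$, with $J,U\neq0$. Sites are denoted by $i,j,x,y$ and bonds by $e,f$. The BH Hamiltonian is

$$
H_{\rm BH}=\sum_eV_e+\frac U2\sum_xn_x(n_x-1),\qquad V_{\{i,j\}}=-J(a_i^\dagger a_j+a_j^\dagger a_i).\tag{2}
$$

On $\mathbb Z^d$ we add

$$
H_p=\frac12\sum_x\sum_{r\ne0}J_r\,p_{x+r}^\dagger p_x,\qquad p_x=a_x^2,\quad J_{-r}=J_r^*,\tag{3}
$$

with $\sum_r|J_r|<\infty$. The profile has range $R$ if $J_r=0$ for $|r|>R$, where $|r|=\sum_\alpha|r_\alpha|$. Reference [5] treats $R=1$ and $J_r=J_p$.

In the two-particle problem we take $U>0$. The other sign follows from $a_x\to(-1)^{|x|}a_x$ and $H\to-H$. At total momentum $K$, pair hopping only replaces $U$ by

$$
U_K=U+\sum_rJ_re^{-iK\cdot r}.
$$

The scattering states have energies in $[-B,B]$, with $B=4d|J|$. We define the doublon band $E(K)$ as the top of the spectrum at momentum $K$. Whenever $E(K)>B$, it is the unique solution above $B$ of (Appendix A)

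$$
U_K=F(E,K)\equiv E-\sum_{n\ge1}\frac{\sigma_n(K)}{E^{2n-1}}.\tag{4}
$$

Here $\sigma_n$ is a sum over NN walks that first return to the origin after $2n$ steps. A walk with $2n_\alpha$ steps along axis $\alpha$ has weight $\prod_\alpha[2J^2(1+\cos K_\alpha)]^{n_\alpha}$. Thus

$$
\sigma_n(K)=\sum_{|r|\le n}\sigma_{n,r}e^{-iK\cdot r},\qquad \sigma_{n,r}\ge0 .
$$

We measure the residual motion by the bandwidth $w=\operatorname{osc}E$, where $\operatorname{osc}=\max_K-\min_K$. Every state in the band has survival amplitude at least $\cos(wt/2)$ for $t\le\pi/w$. Superpositions of the two band edges approach this bound, so $\tau=\pi/w$ is the worst-case storage time.

### B. Optimal Pair-Hopping Profile

**Theorem 1 (flat band).** *Let $U>B$. Exactly one profile makes the doublon band flat. It is*

$$
J_r=-\sum_{n\ge|r|}\frac{\sigma_{n,r}}{E_*^{2n-1}},\tag{5}
$$

*where the band energy $E_*>U$ is fixed by requiring the $K$-average of $F(E_*,K)$ to equal $U$. Every $J_r$ is nonzero, and*

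$$
\sum_{|r|>R}|J_r|\le E_*(B/E_*)^{2R+2}.
$$

*With this profile, every bare doublon state $\sum_xc_x|2_x\rangle$ has survival amplitude at least $1-2B^2/U^2$ at all times.*

No finite-range pair hopping therefore arrests a doublon exactly. The next result shows how close it can come.

**Theorem 2 (optimum at range $R$).** *Fix $d$ and $R\ge1$. The infimum of the bandwidth over all profiles of range $R$ is*

$$
w_R=\left[\gamma_{d,R}+O(u^{-2})\right]\frac{J^{2R+2}}{U^{2R+1}},\qquad
\gamma_{d,R}=\min_q\frac{\operatorname{osc}(\sigma_{R+1}-q)}{J^{2R+2}}>0,\tag{6}
$$

*where $q$ runs over real trigonometric polynomials of degree at most $R$. On the chain, $\gamma_{1,R}=\frac{8}{R+1}\binom{2R}{R}$. On the square lattice, $\gamma_{2,1}=128$.*

### C. Controls at Finite Density

Let $P_x$ project onto $n_x\in\{0,2\}$. We write

$$
Q_x=1-P_x,\qquad P_X=\prod_{x\in X}P_x,\qquad Q_X=1-P_X .
$$

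On a finite lattice $\Lambda$, the range of $P_\Lambda$ is the *paired space*. It is spanned by the $2^{|\Lambda|}$ patterns $|b\rangle$ with $b_x\in\{0,2\}$. The total particle number is $N$. Following the simulations of Ref. [5], we also consider the *qutrit model*, in which $n_x\le2$.

The strength of an interaction $A=\sum_XA_X$ is

$$
\|A\|_{\rm loc}=\max_x\sum_{X\ni x}\|A_X\| .
$$

We call a control *pair-only* if its terms conserve $N$ and satisfy $W_X=P_XW_XP_X$. Such terms move whole doublons and shift their energies, but they never break a pair.

## III. Analytical Results

### A. One-Dimensional Dynamics

On the chain, $F(E,K)=\sqrt{E^2-8J^2(1+c)}$ with $c=\cos K$. For NN pair hopping with $|J_p|<U/2$, the band is exactly

$$
E^2=U^2+8J^2+4(UJ_p+2J^2)\,c+4J_p^2c^2.\tag{7}
$$

Put $J_p=-J_{\rm eff}+\delta$. The minimum of $E^2$ is at most $U^2+8J^2$. The maximum exceeds that value by

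$$
4U|\delta|+4J_p^2\ \ge\ 4J_{\rm eff}^2+(4U-8J_{\rm eff})|\delta| .
$$

Both statements are equalities at $\delta=0$. Hence, for $u>2$, the unique optimum is

$$
J_p=-\frac{2J^2}{U},\qquad w_1=U+\frac{4J^2}{U}-\sqrt{U^2+8J^2},\tag{8}
$$

with no higher-order correction to $J_p$.

The difference from Eq. (1) has a simple origin. Since $J_p\sim J^2/U$, the third-order term $J^2J_p/U^2$ is as large as the fourth-order term $J^4/U^3$, which Eq. (1) omits.

Equation (7) also accounts for the numerical minimum in Ref. [5]. The broad wave packets used there probe $K\approx0$, where the band curvature vanishes at

$$
J_p=\frac{\sqrt{U^2-16J^2}-U}{4}.
$$

This agrees with Eq. (1) through order $J^4/U^3$. Equation (1) is therefore appropriate for broad packets at rest, and Eq. (8) is optimal for arbitrary doublon states.

The leading-order bandwidths are as follows.

| Pair hopping | Bandwidth |
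|---|---|
| None | $8J^2/U$ |
| Eq. (1) | $32J^4/U^3$ |
| Optimal, $R=1$ | $8J^4/U^3$ |
| Optimal, $R=2$ | $16J^6/U^5$ |
| Optimal, $R=3$ | $40J^8/U^7$ |
| Eq. (5) | exactly $0$ |

### B. Two-Dimensional Dynamics

On the square lattice, the NN optimum $w_1\simeq128J^4/U^3$ is reached at

$$
J_p=-\frac{2J^2}{U}-\frac{24J^4}{U^3}+O(J^6/U^5),\tag{9}
$$

whereas Eq. (1) gives $w\simeq160J^4/U^3$ (Appendix A). The NN optimum is sixteen times its value on the chain. No tuning of $J_p$ can therefore remove the residual expansion reported in Ref. [5]. Each added unit of range gains a factor of order $u^2$, and the profile (5) makes the band exactly flat.

### C. Many-Body Dynamics and Prethermalization

At finite density, the virtual processes of a doublon depend on the surrounding pattern. They can still be canceled order by order with pair-only terms.

Consider the qutrit model on a periodic hypercubic lattice, with $z=2d$. Let $O_x$ be the translates of an observable on $\ell$ sites that has norm at most one and commutes with $N$ and with every $Q_y$. Examples are densities, density correlations, and pair coherences.

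**Theorem 3 (pair-only control).** *Let $m\ge2$ and $u\ge768z(m+1)$. There are a translation-invariant pair-only control $W^{(m)}$ and an anti-Hermitian interaction $S$, both supported on connected sets of at most $m+1$ sites, with*

$$
\|W^{(m)}\|_{\rm loc}\le1536\,z^2J^2/|U|,\qquad \|S\|_{\rm loc}\le8z/u,
$$

*such that the following holds. For any normalized $\phi$ in the paired space, evolve $e^{-S}\phi$ under $H_{\rm BH}+W^{(m)}$. Then, for all $t\ge0$ and every system size,*

$$
\frac1{|\Lambda|}\sum_x\big|\langle O_x\rangle_t-\langle\phi|O_x|\phi\rangle\big|
\le\frac{16z\ell}{u}+6z\ell\,|J|t\left[\frac{128z(m+1)}{u}\right]^m.\tag{10}
$$

The lowest-order term of $W^{(m)}$ is the NN pair hopping $J_p=-J_{\rm eff}$, together with an NN density interaction.

For a DW, take $O_x=n_x-1$. The imbalance $\mathcal I(t)$, which equals one for the perfect pattern, is then at least one minus the right side of Eq. (10) with $\ell=1$. The pattern survives for $|J|t\sim u^m$. The scale $U^3/J^4$ corresponds to $m=3$, and every larger $m$ improves on it. Choosing $m+1=\lfloor u/768z\rfloor$ gives

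$$
\tau\gtrsim\frac{6^m}{z\ell|J|},
$$

which is exponential in $U/J$.

### D. Exact Arrest at Arbitrary Density

A finite-range control can give an infinite lifetime if it may also split pairs, with amplitude $O(J^2/U)$. We now allow any finite graph of maximal degree $z$, any $J$ and $U$, and unrestricted occupations.

For a bond $e=\{i,j\}$ and a site $x$, define

$$
T_e=\frac JU\Big[\sqrt6\,\big(|13\rangle+|31\rangle\big)\langle22|-\sqrt2\,|11\rangle\big(\langle20|+\langle02|\big)\Big],\qquad T_x=\sum_{e\ni x}T_e,\tag{11}
$$

$$
h_x=\frac U2n_x(n_x-2),\qquad C_x=P_x+\tfrac12\big(|1\rangle\langle1|+|3\rangle\langle3|\big)_x,\qquad \tilde T_e=C_jT_i+C_iT_j .
$$

The control and the dressing operator are

$$
W_*=\sum_xT_x^\dagger h_xT_x+\sum_e\Big(\tilde T_e^\dagger V_e\tilde T_e-Q_eV_e\tilde T_e-\tilde T_e^\dagger V_eQ_e\Big),\qquad
\Omega=\prod_e(1+T_e).\tag{12}
$$

In the qutrit model, all states with $n_x\ge3$ are dropped. Let $\mathcal D$ be the image of the paired space under $\Omega$, and set $\theta=2\sqrt3\,z/u$.

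**Theorem 4 (exact arrest).** *The control $W_*$ is Hermitian, conserves $N$, and has all the symmetries of the graph. Its terms act on connected sets of at most four sites. For $u\ge1$, its strength is at most a $z$-dependent constant times $J^2/|U|$. For $H_*=H_{\rm BH}+W_*$, the following statements hold.*

*(a) The space $\mathcal D$ has dimension $2^{|\Lambda|}$, and $H_*\psi=\tfrac U2N\psi$ for every $\psi\in\mathcal D$.*

*(b) Let $\psi_b$ be the normalized eigenstate $\Omega|b\rangle$. At every site and at all times, the probability of finding $n_x\ne b_x$ is at most $\theta^2$.*

*(c) A bare pattern $|b\rangle$ with $M$ doublons has survival amplitude at least $1-2M\theta^2$ at all times.*

*(d) In the qutrit model with $u>4z$, $\mathcal D$ is the ground space of $-\operatorname{sgn}(U)(H_*-\tfrac U2N)$. For every system size, the gap above it is at least*

$$
\frac{|U|}2\Big(1-\frac{4z}u\Big)\Big(1-\frac{16z^2}{u^2}\Big).\tag{13}
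$$

By (a), superpositions of patterns with equal particle number do not evolve at all, so their entanglement is preserved as well.

The control extends the interference scheme of Ref. [5]. On a graph without triangles, its restriction to the paired space is

$$
\sum_e\Big[-J_{\rm eff}\big(|20\rangle+|02\rangle\big)\big(\langle20|+\langle02|\big)+6J_{\rm eff}|22\rangle\langle22|\Big]_e .\tag{14}
$$

This is NN pair hopping with exactly $J_p=-J_{\rm eff}$, plus the negative of the known second-order doublon interaction [2,4]. The terms $Q_eV_e\tilde T_e$ prevent the two halves of a virtually broken pair from separating. A single doublon then has the compact wave function

$$
|2_x\rangle-\sqrt2\,\frac JU\sum_{y\sim x}|1_x1_y\rangle .
$$

The order $J^2/|U|$ of the control cannot be reduced. A translation-invariant perturbation shifts $E(K)$ by at most its two-particle norm, while the uncontrolled bandwidth is approximately $8dJ^2/|U|$.

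For the DW $|0,2,0,\dots,2,0\rangle$ of Ref. [5], the imbalance of $\psi_b$ on a long chain is (Appendix C)

$$
\mathcal I(t)=\left(1+\frac{8J^2}{U^2}\right)^{-1/2}\quad\text{for all }t.\tag{15}
$$

At $u=10$ this equals $0.962$. For comparison, Ref. [5] reports a slowly decaying plateau near $0.7$ for the bare DW on 13 sites.

## IV. Discussion and Conclusion

The scale $U^3/J^4$ is a limit of NN pair hopping, and interference can do much better. For one doublon, pair hopping alone gives an exactly flat band. At finite density, pair-only controls give an exponentially long lifetime, and the control (12) gives an infinite one. The last result requires no small parameter and no occupation cutoff.

The methods draw on earlier ideas. Appendix B adds counterterms to the local SWT of Refs. [15,16]. Appendix C uses conjugation of frustration-free models [17,18] and the embedding of exact eigenstates by local annihilators [19]. The new ingredient there is a commuting, nilpotent dressing whose parent Hamiltonian reproduces the BH model up to terms of order $J^2/U$. Appendix D squares the Hamiltonian, as in Refs. [20,21].

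The results have three limitations.

- The statements that are uniform in system size concern dressed states. Bare patterns are covered only for $M\ll u^2/z^2$. A macroscopic bare pattern contains mobile broken pairs, and we make no claim about its lifetime. In the qutrit model, the gap (13) stays open while $J$ is ramped up from zero, which suggests adiabatic preparation, but we have not analyzed the ramp.
- Theorem 3 is restricted to qutrits. Its constants are not optimized, so it is an asymptotic statement.
- The many-body controls contain terms on three or more sites, and we do not propose a hardware implementation.

It remains open whether the pair-only series of Theorem 3 converges. Convergence would allow an exact arrest at finite density without pair-splitting terms.

## Appendix A: Exact Two-Body Solution

### 1. The band equation

Write $\psi(x,y)=e^{iK\cdot(x+y)/2}\varphi(x-y)$ with $\varphi$ even. The Hamiltonian becomes $H_K^0+U_K|0\rangle\langle0|$, where $H_K^0$ hops along axis $\alpha$ with amplitude $-2J\cos(K_\alpha/2)$. In particular, $\|H_K^0\|\le B$, and $E(K)$ is continuous with $E(K)\ge U_K$.

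Let $G=(E-H_K^0)^{-1}$, and let brackets denote expectation values in $|0\rangle$. An energy $E>B$ is an eigenvalue exactly when $U_K\langle G\rangle=1$, and its eigenvector is $G|0\rangle$. Expanding $\langle G\rangle$ in closed walks and cutting each walk at its returns to the origin gives

$$
\langle G\rangle=E^{-1}\Big(1-\sum_n\sigma_nE^{-2n}\Big)^{-1}.
$$

This proves Eq. (4), with $F=1/\langle G\rangle$.

We have $0\le\sigma_n(K)\le\sigma_n(0)=B^{2n}f_n$. Here $f_n$ is the probability that a simple random walk first returns at step $2n$, so $\sum_nf_n\le1$. Therefore

$$
0\le\sum_{n>R}\frac{\sigma_n(K)}{E^{2n-1}}\le E\,(B/E)^{2R+2},\qquad R\ge0.\tag{A1}
$$

The weight of the bound state on $|0\rangle$ is $Z=\langle G\rangle^2/\langle G^2\rangle=1/\partial_EF$. The spectrum of $G$ lies in $[g_-,g_+]$, where $g_\pm=1/(E\mp B)$. Hence

$$
\langle G^2\rangle\le(g_++g_-)\langle G\rangle-g_+g_-\le\frac{(g_++g_-)^2}{4g_+g_-}\langle G\rangle^2,
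$$

which gives

$$
1-B^2/E^2\le Z=1/\partial_EF\le1.\tag{A2}
$$

### 2. Proof of Theorem 1

Suppose that $E(K)\equiv E$. The average of $U_K$ is $U$, so $E\ge U>B$, and $U_K=F(E,K)$ for all $K$.

The average of $F(E,K)$ is strictly increasing in $E$. It is below $U$ at $E=U$ and tends to infinity with $E$. It therefore equals $U$ at exactly one value $E_*$. Comparing Fourier coefficients gives Eq. (5). Conversely, this profile satisfies Eq. (4) with $E=E_*$ for every $K$.

A walk that goes to $r$ along a shortest path and retraces its steps shows that $\sigma_{|r|,r}>0$. Thus $J_r\ne0$. The tail bound is Eq. (A1) at $K=0$.

By Eq. (A2), a bare doublon state has weight at least $1-B^2/U^2$ in the eigenspace of $E_*$. A state with weight $\mu$ in an eigenspace has survival amplitude at least $2\mu-1$. This completes the proof.

### 3. Proof of Theorem 2

Let $n=R+1$. If $E(K)$ and $E_1$ both equal $U+O(J^2/U)$, the mean value theorem and Eqs. (A1) and (A2) give

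$$
[E(K)-E_1]\,[1+O(u^{-2})]=U_K-F(E_1,K)
=\tilde q(K)+\frac{\sigma_n(K)}{E_1^{2n-1}}+O\!\left(\frac{J^{2n+2}}{U^{2n+1}}\right).\tag{A3}
$$

Here

$$
\tilde q=U_K-E_1+\sum_{k\le R}\frac{\sigma_k}{E_1^{2k-1}}
$$

is a real trigonometric polynomial of degree at most $R$.

*Lower bound.* We may assume $w\le B^2/U$, since otherwise the bound holds for large $u$. Choose $K_0$ with $U_{K_0}=U$ and set $E_1=E(K_0)$. By Eq. (A1), $U\le E_1\le U+B^2/U$, so Eq. (A3) applies. Because $|E(K)-E_1|\le w$, the oscillation of its left side is at most $w[1+O(u^{-2})]$. The oscillation of its right side is at least $[\gamma_{d,R}-O(u^{-2})]J^{2n}/U^{2n-1}$.

*Upper bound.* Take a minimizer $q$ in Eq. (6), and define $U_K$ by $\tilde q=-q/E_1^{2n-1}$. By the intermediate value theorem, some $E_1=U+O(J^2/U)$ makes the average of $U_K$ equal to $U$. The resulting profile has range $R$, and $U_K=U+O(J^2/U)$. Equation (A3) then gives the matching upper bound.

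The minimum defining $\gamma_{d,R}$ is a distance to a finite-dimensional space, so it is attained. It is positive because $\sigma_n$ has degree exactly $n$.

*Chain.* There are $2\,\mathrm{Cat}_R$ first-return walks of length $2n$, where $\mathrm{Cat}_R=\binom{2R}{R}/(R+1)$. Thus $\sigma_n=4\,\mathrm{Cat}_RJ^{2n}\cos nK$ plus terms of lower degree.

Suppose that $\operatorname{osc}(\cos nK-q)<2$ for some $q$ of degree below $n$. After adding a constant, $q$ would alternate in sign at the $2n$ points $K=k\pi/n$. It would then have $2n$ zeros, which is impossible. Hence $\gamma_{1,R}=8\,\mathrm{Cat}_R$.

*Square lattice.* Write $c_\alpha=\cos K_\alpha$. Among the first-return walks of four steps, two lie along each axis and sixteen use both axes. Thus

$$
\sigma_1=4J^2(2+c_1+c_2),\qquad
\sigma_2=J^4\big[8g+80(c_1+c_2)+\text{const}\big],
$$

where $g=c_1^2+c_2^2+8c_1c_2$ has range $[-6,10]$.

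The shift $K\to K+(\pi,\pi)$ preserves $g$ and reverses every first harmonic. By convexity of the oscillation, adding first harmonics to $g$ cannot reduce it. Hence $\gamma_{2,1}=8\cdot16=128$.

The upper-bound construction gives $2J_p=-4J^2/E_1-80J^4/E_1^3$, with $E_1=U+8J^2/U+O(J^4/U^3)$. This is Eq. (9). Equation (1) instead leaves the dispersion $8(J^4/U^3)[g+2(c_1+c_2)]$. The bracket has range $[-6,14]$, which gives $w\simeq160J^4/U^3$.

## Appendix B: Schrieffer-Wolff Transformation with Counterterms

This appendix proves Theorem 3. Norms of interactions are local norms throughout.

### 1. Construction

In the qutrit model, $Q_x=|1\rangle\langle1|_x$. Let $N_s=\sum_xQ_x$, $\lambda=2J/U$, and $v=-J^{-1}\sum_eV_e$, so that $\|v\|=2z$. Writing $W^{(m)}=-\frac U2\omega$, we have

$$
H_{\rm BH}+W^{(m)}=\frac U2N-\frac U2\,(N_s+\lambda v+\omega).
$$

We seek $S=\sum_{n=1}^m\lambda^nS_n$ and $\omega=\sum_{n=1}^m\lambda^n\omega_n$. Conjugation gives

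$$
e^S(N_s+\lambda v+\omega)e^{-S}=N_s+[S,N_s]+\lambda v+\omega+Y,
$$

$$
Y=\sum_{k\ge1}\operatorname{ad}_S^k\left(\frac{\lambda v+\omega}{k!}+\frac{[S,N_s]}{(k+1)!}\right)=\sum_{n\ge2}\lambda^nY_n .
$$

The coefficient $Y_n$ involves only $S_k$ and $\omega_k$ with $k<n$. Each commutator of local terms is assigned to the union of their supports.

Set $A_1=v$ and $A_n=Y_n$ for $2\le n\le m$. For each term $A_{n,X}$, define

$$
\begin{aligned}
S_{n,X}&=N_X^{-1}Q_XA_{n,X}P_X-\text{h.c.},\\
\omega_{n,X}&=-P_XA_{n,X}P_X,\\
D_{n,X}&=Q_XA_{n,X}Q_X .
\end{aligned}\tag{B1}
$$

Here $N_X=\sum_{x\in X}Q_x$ is at least one on the range of $Q_X$. Since $[S_{n,X},N_s]=-Q_XA_{n,X}P_X-\text{h.c.}$, we obtain

$$
e^S(N_s+\lambda v+\omega)e^{-S}=N_s+D+\Gamma,\qquad D=\sum_{n\le m}\lambda^nD_n,\quad\Gamma=\sum_{n>m}\lambda^nY_n.\tag{B2}
$$

The construction preserves translation invariance and particle number. By induction, terms of order $n$ are supported on connected sets of at most $n+1$ sites. Each of $S_n$, $[S_n,N_s]$, $\omega_n$, and $D_n$ has norm at most $a_n=\|A_n\|$. Also $\omega_1=0$, because a single hop changes the parity of two sites.

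### 2. Bounds

Put $\kappa=m+1$. If two interactions have supports of size at most $s$ and $s'$, then

$$
\|[A,A']\|\le2(s+s')\|A\|\|A'\| .
$$

Applying $k$ commutators with $S$ to terms of size at most $\kappa$ therefore costs at most $(2\kappa)^k(k+1)!\,\|S\|^k$. With $a(\lambda)=\sum_{n\le m}a_n\lambda^n$, the series $\sum_n\|Y_n\|\lambda^n$ is bounded, coefficient by coefficient, by

$$
a\sum_{k\ge1}(k+2)(2\kappa a)^k.\tag{B3}
$$

Let $\lambda_0=1/(64z\kappa)$, so that $a_1\lambda_0=1/(32\kappa)$. Suppose that a partial sum of $a(\lambda_0)$ is at most $1/(16\kappa)$. Since $\sum_{k\ge1}(k+2)8^{-k}=22/49<1/2$, expression (B3) evaluated on that partial sum is at most $1/(32\kappa)$. The next partial sum is then also at most $1/(16\kappa)$. By induction,

$$
a(\lambda_0)\le\frac1{16\kappa},\qquad\sum_{n\ge2}\|Y_n\|\lambda_0^n\le\frac1{32\kappa}.
$$

With $\rho=|\lambda|/\lambda_0=128z\kappa/u\le1/6$, it follows that

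$$
\|S\|,\ \|D\|\le\frac{\rho}{16\kappa}=\frac{8z}u,\qquad
\|\Gamma\|\le\epsilon\equiv\frac{\rho^{m+1}}{32\kappa}=\frac{4z}u\rho^m.\tag{B4}
$$

The coefficient $A_n$ does not depend on $m\ge n$. Applying the same estimate with $m=n$ gives

$$
a_n|\lambda|^n\le\frac{[128z(n+1)/u]^n}{32(n+1)},\qquad 2\le n\le m .
$$

Successive bounds have ratio at most $e\rho<1/2$, where $e$ here is Euler's number. Thus $\|\omega\|\le3072z^2/u^2$, which is the stated bound on $W^{(m)}$.

### 3. Dynamics

In the frame of Eq. (B2), the initial state is $\phi$, and $(N_s+D)\phi=0$. Because $D_X=Q_XD_XQ_X$ and $Q_X\le\sum_{y\in X}Q_y$, every state satisfies

$$
|\langle D\rangle|\le\|D\|\langle N_s\rangle,\qquad|\langle\Gamma\rangle|\le\epsilon|\Lambda| .
$$

Energy conservation then gives, at all times,

$$
\langle N_s\rangle\le\frac{2\epsilon|\Lambda|}{1-\|D\|}\le3\epsilon|\Lambda|.\tag{B5}
$$

The observable $O_x$ commutes with $N$, $N_s$, and $Q_X$. Hence $|\langle[D_X,O_x]\rangle|\le2\|D_X\|\langle Q_X\rangle$. Each $X$ meets the supports of at most $\ell\kappa$ translates $O_x$, so

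$$
\sum_x|\langle[D,O_x]\rangle|\le2\ell\kappa\|D\|\langle N_s\rangle\le\ell\epsilon|\Lambda| .
$$

In addition, the operator norm of $[\Gamma,O_x]$ is at most $2\ell\epsilon$. The site-averaged drift in this frame is therefore at most

$$
3\ell\epsilon\,\frac{|U|t}{2}=6z\ell|J|t\,\rho^m .
$$

Returning to the original frame changes each expectation value by at most

$$
\|e^SO_xe^{-S}-O_x\|\le2\ell\|S\|\le16z\ell/u .
$$

This proves Eq. (10).

## Appendix C: Exact Frozen Subspace

This appendix proves Theorem 4(a)–(c) and Eqs. (14) and (15). All operators conserve $N$, so we may work in finite-dimensional sectors.

### 1. Local annihilators

For $x\in e$, we have $T_e=Q_xT_eP_x$. Thus $T_eT_f=0$ whenever $e$ and $f$ intersect, including $e=f$. All the $T_e$ therefore commute, and $\Omega^{-1}=\prod_e(1-T_e)$. In particular, $\dim\mathcal D=2^{|\Lambda|}$.

The commutator $[Q_x,T_e]$ equals $T_e$ for $x\in e$ and vanishes otherwise. Hence $[Q_x,\Omega]=T_x\Omega$, or

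$$
L_x\equiv Q_x-T_x=\Omega Q_x\Omega^{-1}.\tag{C1}
$$

The $L_x$ are commuting idempotents, and their common kernel is $\mathcal D$.

A state $\psi\in\mathcal D$ has no occupation above three, so $C_j\psi=(1-Q_j/2)\psi$. Using $T_i\psi=Q_i\psi$, we find for $e=\{i,j\}$

$$
\tilde T_e\psi=(C_jQ_i+C_iQ_j)\psi=(Q_i+Q_j-Q_iQ_j)\psi=Q_e\psi.\tag{C2}
$$

### 2. The Hamiltonian identity

The hopping acts as

$$
V_e|20\rangle=V_e|02\rangle=-\sqrt2J|11\rangle,\qquad V_e|22\rangle=-\sqrt6J(|13\rangle+|31\rangle).
$$

The operator $h_i+h_j$ equals $-U$ on $|11\rangle$ and $+U$ on $|13\rangle$ and $|31\rangle$. Comparison with Eq. (11) gives $(h_i+h_j)T_e=-V_eP_e$. Since $h_xQ_x=h_x$,

$$
\sum_xL_x^\dagger h_xL_x=\sum_xh_x+\sum_e(V_eP_e+P_eV_e)+\sum_xT_x^\dagger h_xT_x .
$$

Moreover, $P_eV_eP_e=0$, so $V_e=V_eP_e+P_eV_e+Q_eV_eQ_e$. Combining these relations with Eq. (12) gives the exact identity

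$$
H_*-\frac U2N=\sum_xL_x^\dagger h_xL_x+\sum_e(Q_e-\tilde T_e)^\dagger V_e(Q_e-\tilde T_e).\tag{C3}
$$

By Eqs. (C1) and (C2), every term annihilates $\mathcal D$. This proves (a). The same computation holds for qutrits, where $V_e|22\rangle=0$.

### 3. Size and form of the control

Equation (11) gives $\|T_e\|\le2\sqrt3/u$. Hence $\|T_x\|\le\theta$ and $\|\tilde T_e\|\le2\theta$.

On the range of $T_x$, we have $|h_x|\le3|U|/2$. On the range of $\tilde T_e$, both sites of $e$ hold at most three bosons, so $V_e$ has norm at most $6|J|$ there. Consequently,

$$
\|T_x^\dagger h_xT_x\|\le\tfrac32|U|\theta^2,\qquad
\|Q_eV_e\tilde T_e\|\le12|J|\theta,\qquad
\|\tilde T_e^\dagger V_e\tilde T_e\|\le24|J|\theta^2 .
$$

Expanded in bond operators, these terms act on at most three, three, and four connected sites, respectively. The number of terms per site is bounded in terms of $z$.

For Eq. (14), we track which sites have odd occupation. Acting on the paired space, $T_f$ makes exactly the two sites of $f$ odd. Hence only equal bonds contribute to $P_\Lambda T_x^\dagger h_xT_xP_\Lambda$. The terms containing $Q_e$ vanish between paired states. The term $\tilde T_e^\dagger V_e\tilde T_e$ can contribute only if one hop turns an odd bond into another odd bond, which requires a triangle. What remains is $\sum_eT_e^\dagger(h_i+h_j)T_e$, and this is Eq. (14).

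### 4. Pattern fidelity and imbalance

In the expansion of $\Omega|b\rangle$, each site either keeps its value $b_x$ or becomes odd. The probability of $n_x\ne b_x$ is therefore

$$
\|Q_x\psi_b\|^2=\|T_x\psi_b\|^2\le\theta^2,
$$

which proves (b).

Since $T_e|00\rangle=0$, every component other than $|b\rangle$ has an odd occupation on at least one of the $M$ doublon sites. A union bound gives $|\langle b|\psi_b\rangle|^2\ge1-M\theta^2$. Because $\psi_b$ is an eigenstate, (c) follows.

For the DW on an open chain of $2M+1$ sites, $\Omega|b\rangle$ is a sum over sets of disjoint bonds, each in the state $|11\rangle$. Different sets give orthogonal states. A set of $k$ bonds has probability proportional to $\xi^k$, where $\xi=2/u^2$, and has imbalance $1-k/M$.

The partition function on $n$ sites obeys $\mathcal Z_n=\mathcal Z_{n-1}+\xi\mathcal Z_{n-2}$. Therefore

$$
\frac{\langle k\rangle}M\to2\xi\,\partial_\xi\ln\frac{1+\sqrt{1+4\xi}}2=1-\frac1{\sqrt{1+4\xi}},
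$$

which gives Eq. (15).

## Appendix D: Spectral Gap

We prove Theorem 4(d). For qutrits, $h_x=-\frac U2Q_x$ and $\|T_e\|=2/u$. Let $\mathcal A=\sum_xL_x^\dagger L_x$, whose kernel is $\mathcal D$. Since $Q_xL_x=L_x$, the first sum in Eq. (C3) equals $-\frac U2\mathcal A$.

For any state $\psi$, set

$$
\chi=(Q_e-\tilde T_e)\psi=C_jL_i\psi+C_iL_j\psi .
$$

Then $Q_e\chi=\chi$, $Q_iP_j\chi=P_jL_i\psi$, and $P_iQ_j\chi=P_iL_j\psi$. The operator $Q_eV_eQ_e$ only exchanges the ranges of $Q_iP_j$ and $P_iQ_j$, and it has norm $2|J|$. Hence

$$
|\langle\chi|V_e|\chi\rangle|\le2|J|\big(\|L_i\psi\|^2+\|L_j\psi\|^2\big).
$$

Summing over bonds gives

$$
-\operatorname{sgn}(U)\Big(H_*-\frac U2N\Big)\ge\frac{|U|}2\Big(1-\frac{4z}u\Big)\mathcal A.\tag{D1}
$$

It remains to bound the gap of $\mathcal A$. Because the $L_x$ commute,

$$
\langle\psi|\mathcal A^2|\psi\rangle=\sum_{x,y}\|L_xL_y\psi\|^2+\sum_{x,y}\langle L_x\psi|[L_x,L_y^\dagger]|L_y\psi\rangle .
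$$

The terms with $x=y$ in the first sum already add up to $\langle\psi|\mathcal A|\psi\rangle$. In the second sum,

$$
[L_x,L_y^\dagger]=\sum_{e\ni x,y}(T_e+T_e^\dagger)+[T_x,T_y^\dagger].
$$

The first-order part does not contribute. Indeed, $L_x\psi$ lies in the range of $Q_x$, and $T_eQ_y=Q_xT_e^\dagger=0$ for $x,y\in e$.

If $e$ and $f$ share a site, then $T_eT_f^\dagger$ and $T_f^\dagger T_e$ act in orthogonal parity sectors of that site. Thus $\|[T_e,T_f^\dagger]\|\le4/u^2$. For disjoint bonds the commutator vanishes. There are at most $z$ bonds at $x$, each meets at most $2z-1$ bonds, and each of those has two endpoints. Therefore

$$
\sum_y\|[T_x,T_y^\dagger]\|\le\frac{16z^2}{u^2}.
$$

These norms are symmetric in $x$ and $y$, so the Cauchy-Schwarz inequality gives

$$
\mathcal A^2\ge\Big(1-\frac{16z^2}{u^2}\Big)\mathcal A .
$$

Every nonzero eigenvalue of $\mathcal A$ is therefore at least $1-16z^2/u^2$. Both sides of Eq. (D1) vanish on $\mathcal D$, and Eq. (13) follows.
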